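\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\qi}{\mathbf{i}}
\newcommand{\qj}{\mathbf{j}}
\newcommand{\qk}{\mathbf{k}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}

\begin{document}

\begin{center}
{\Large Invariant Tori and Periodic Motions of Kaleidocycles}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
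A \emph{Kaleidocycle} is a ring of $N$ congruent links joined by hinges, and its configuration space has expected dimension $N-6$. Kaji, Kajiwara and Park found motions of it governed by the semi-discrete sine-Gordon and mKdV equations. We show that these motions belong to a completely integrable system on the configuration space. There are $g$ commuting flows and $N-6-g$ first integrals, where $g=\lfloor N/2\rfloor-2$ in the anti-oriented case, and the regular level sets are unions of $g$-dimensional tori. We prove that a generic sine-Gordon trajectory is dense in its torus, so that it is not periodic for $N\ge8$. We also construct a canonical flow that is periodic for every anti-oriented Kaleidocycle without folds. It carries each hinge to the place of the next one in unit time.
\end{abstract}

\section{Introduction}

A closed chain of rigid links joined by $N$ hinges is one of the simplest spatial linkages. Counting constraints predicts $N-6$ degrees of freedom, but does not tell us how to move the chain. Kaleidocycles form a family for which explicit motions are known. Kaji, Kajiwara and Park \cite{KKP} modelled them by closed equilateral polygons of constant torsion angle $\nu$, whose binormals are the hinge axes. A Kaleidocycle is \emph{oriented} or \emph{anti-oriented} according as the binormal returns to itself or to its negative. They constructed a flow on the configuration space, governed by the semi-discrete sine-Gordon equation in the anti-oriented case, and by the semi-discrete mKdV equation in the oriented case with $N$ odd.

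Later work has concentrated on special Kaleidocycles. Sch\"onke and Fried \cite{SF} studied numerically those with extremal torsion angle. The strongest result on the flows that we know is due to Kaji, Kajiwara and Shigetomi \cite{KKS}. For each $N\ge6$ they found a torsion angle and a periodic motion, given by elliptic theta functions, that solves both equations. This is one circle of configurations. It leaves open what the flows do to a general Kaleidocycle, and whether some flow is periodic on the whole configuration space.

We answer both questions. In \S\ref{sec:hol} we attach to a Kaleidocycle a trigonometric polynomial, which ranges over an explicit convex set. In \S\ref{sec:flows} we show that its regular level sets are tori swept out by commuting motions, among them those of \cite{KKP} (Theorem~\ref{thm:tori}). The tori have dimension $\lfloor N/2\rfloor-2$, except for oriented Kaleidocycles with $N$ even, where the dimension is $N/2-3$. In \S\ref{sec:periodic} we construct a circle action without fixed points on the configuration space of anti-oriented Kaleidocycles (Theorem~\ref{thm:periodic}). In \S\ref{sec:generic} we prove that generic trajectories of the flows of \cite{KKP} are dense in the tori (Theorem~\ref{thm:dense}). Thus the periodicity found in \cite{KKS} is exceptional once $N\ge8$. We close with some open questions in \S\ref{sec:final}.

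\medskip
Several of our tools come from earlier work.

Lax pairs and commuting flows for lattices of this kind go back to Ablowitz and Ladik \cite{AL}. Bobenko and Pinkall \cite{BP} developed the finite-gap theory of the related discrete $K$-surfaces. Closedness of smooth curves is expressed through spectral data in \cite{CI,GS}, and our linearisation on a Jacobian follows Mumford \cite{Mum}. The existence of a hierarchy is therefore expected. What has to be proved is that, after the closing conditions are imposed, it accounts for exactly the $N-6$ degrees of freedom.

The factorisation in Lemma~\ref{lem:factor}, and the resulting description of the attainable polynomials, are due to Low, Yoder and Chuang \cite{LYC} in the setting of composite quantum gates. See \cite{HSS} for quaternionic factorisation in kinematics.

The B\"acklund transformations in \S\ref{sec:periodic} are the discrete deformations of Inoguchi, Kajiwara, Matsuura and Ohta \cite{IKMO}; compare \cite{PSW}. Zullo \cite{Zullo} showed that B\"acklund transformations can solve Hamiltonian equations with their parameter as time. Theorem~\ref{thm:periodic} is analogous to Symes' interpolation of the QR algorithm by a Toda flow \cite{Symes}. The monodromy argument in \S\ref{sec:generic} uses ideas of Deligne \cite{Del2} and Harris \cite{Harris}.

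\section{Kaleidocycles and their holonomy}\label{sec:hol}

\subsection{The holonomy of a discrete curve}

Fix $N\ge7$ and $\nu\in(0,\pi)$. As in \cite{KKP}, consider a polygon $\gamma$ with unit edges $T_n=\gamma_{n+1}-\gamma_n$ and frames $\Phi_n=[T_n,\widetilde N_n,b_n]\in SO(3)$ such that
\[
\Phi_n=\Phi_{n-1}R_1(-\nu)R_3(\kappa_n).
\]
Here $R_1,R_3$ are the rotations about the first and third axes. The polygon is a Kaleidocycle if $\gamma_{n+N}=\gamma_n$ and $b_{n+N}=\sigma b_n$, where $\sigma=1$ in the oriented case and $\sigma=-1$ in the anti-oriented case. Links may pass through each other. As in \cite{KKS}, we exclude the \emph{folded} states, in which some $\kappa_n=\pi$.

Accordingly, let $Q=(-\pi,\pi)^N$, and extend each $\kappa\in Q$ by $\kappa_{n+N}=\sigma\kappa_n$. The Kaleidocycles of a given type form a subset $\cM\subset Q$. This is the configuration space up to rigid motions, and a path in $\cM$ is a motion of the linkage. (In \cite{KKP}, $b$ is further identified with $-b$, that is, $\kappa$ with $-\kappa$.) Dimensions of subsets of $Q$ are semialgebraic dimensions in the coordinates $q_n=\tan(\kappa_n/2)$.

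The substitution $b_n\mapsto(-1)^nb_n$ replaces $(\nu,\kappa_n)$ by $(\pi-\nu,(-1)^n\kappa_n)$. For odd $N$ it exchanges the oriented and anti-oriented types, and also the two flows of \cite{KKP}. It is therefore enough to treat three types, for which we use the following notation.
\[
\begin{array}{l|ccccc}
 & e(x)& o(x) & d & g=N-d-2 & \ell=d-4\\ \hline
\text{anti-oriented, $N$ even} & \sin x & 1 & N/2 & N/2-2 & N/2-4\\
\text{anti-oriented, $N$ odd} & \sin\frac x2 & 2\cos\frac x2 & (N+1)/2 & (N-5)/2 & (N-7)/2\\
\text{oriented, $N$ even} & 1&\sin x & N/2+1 & N/2-3 & N/2-3
\end{array}
\]
In each case $e(x)o(x)=\sin x$ and $g+\ell=N-6$. We write $y=\cos x$ and $y_0=\cos\nu$.

Identify $\R^3$ with the span of the quaternions $\qi,\qj,\qk$. The complex unit is denoted by $\iota$ and commutes with them. Put $J=1$ if $\sigma=1$ and $J=\qi$ if $\sigma=-1$. We replace the torsion angle by a variable $x$ and define the \emph{holonomy} $M_n$ by
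\begin{equation}
L_n(x)=e^{-x\qi/2}e^{\kappa_n\qk/2},\qquad
M_n=L_{n+1}\cdots L_{n+N}J=\Delta+A_n\qi+B_n\qj+C_n\qk .
\end{equation}
Since $L_{n+N}=JL_nJ^{-1}$, we have
\begin{equation}\label{eq:conj}
M_n=L_n^{-1}M_{n-1}L_n,\qquad M_{n+N}=JM_nJ^{-1}.
\end{equation}
So the real part $\Delta=\Delta_\kappa(x)$ does not depend on $n$. The identity
$e^{-x\qi/2}e^{\kappa\qk/2}e^{-x\qi/2}=\cos\frac\kappa2\,e^{-x\qi}+\sin\frac\kappa2\,\qk$
gives, by induction,
\begin{equation}\label{eq:top}
M_n=\beta\,e^{-Nx\qi/2}J(1+q_n\qk)+(\text{lower frequencies}),\qquad
\beta=\prod_{m=1}^N\cos\frac{\kappa_m}2>0 .
\end{equation}
In particular the top coefficient of $\Delta$ is $\beta$, so the level sets of $\kappa\mapsto\Delta_\kappa$ in $Q$ are compact.

The symmetry $\qk M_n(-x)\qk^{-1}=\sigma M_n(x)$ shows that $\Delta$ belongs to the $d$-dimensional space
\[
\mathcal E=\{e(x)\delta(y):\ \delta\in\R[y],\ \deg\delta<d\}.
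\]
It also shows that $\fa_n=A_n/o$, $\fb_n=B_n/o$ and $\fc_n=eC_n$ are polynomials in $y$, with
\[
\deg\fa_n=g+2,\qquad \deg\fb_n\le g+2,\qquad\deg\fc_n\le g+3 .
\]
From $|M_n|=1$ we obtain
\begin{equation}\label{eq:H}
H(y):=e^2(1-\Delta^2)=(1-y^2)(\fa_n^2+\fb_n^2)+\fc_n^2 .
\end{equation}

\begin{lemma}[cf.\ \cite{LYC}]\label{lem:factor}
Let $U$ be a quaternionic trigonometric polynomial with frequencies among $\frac n2,\frac n2-1,\dots$. Suppose that $|U|=1$ and $\qk U(-x)\qk^{-1}=U(x)$. Then
\[
U=e^{-xt_1/2}\cdots e^{-xt_n/2}\,U(0)
\]
with unit vectors $t_m\in\R\qi+\R\qj$. They are unique if the frequency $n/2$ occurs in $U$.
\end{lemma}

\begin{proof}
The top term of $U$ is $P\cos\frac{nx}2+P'\sin\frac{nx}2$ with $P\in\R+\R\qk$ and $P'\in\R\qi+\R\qj$. The condition $|U|=1$ gives $|P|=|P'|$. So the top term is $e^{-nxt/2}P$ for a unit vector $t\in\R\qi+\R\qj$, and $e^{xt/2}U$ satisfies the hypotheses for $n-1$. If $P\ne0$, any other choice of $t$ produces the frequency $(n+1)/2$. The lemma follows by induction.
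\end{proof}

Equivalently, $U=e^{\varphi\qk}L_1\cdots L_n$ for suitable real angles. The uniqueness shows that $M_0$ determines $\kappa\in Q$.

\subsection{The closing conditions}

Let
\[
\cA=\{\Delta\in\mathcal E:\ \Delta(x)=1+O((x-\nu)^4)\},\qquad
\cK=\{\Delta\in\cA:\ |\Delta|\le1\text{ on }\R\}.
\]
The set $\cA$ is an affine space of dimension $\ell$, whose direction consists of the functions $e\,(y-y_0)^4p(y)$ with $\deg p<\ell$. The set $\cK$ is compact and convex. We say that $\Delta=e\delta$ has \emph{full degree} if $\deg\delta=d-1$. For $\Delta\in\cK$ put
\[
F_\Delta=\{\kappa\in Q:\ \Delta_\kappa=\pm\Delta\}.
\]
Only one sign can occur, because $\beta>0$, and it plays no role below.

\begin{proposition}\label{prop:fibres}
The space $\cM$ is the disjoint union of the sets $F_\Delta$, $\Delta\in\cK$. Each $F_\Delta$ is compact and has dimension at most $g$. It is non-empty if and only if $\Delta$ has full degree.
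\end{proposition}

\begin{proof}
Put $\Psi_n=L_1\cdots L_n$, so that $\Psi_n(\nu)$ lifts $\Phi_0^{-1}\Phi_n$. The frames close up if and only if $M_0(\nu)=\pm1$. Moreover $M_0'M_0^{-1}=-\frac12\sum_{n=0}^{N-1}\Psi_n\qi\Psi_n^{-1}$, so $\gamma_N=\gamma_0$ if and only if $M_0'(\nu)=0$. Since $|M_0\mp1|^2=2(1\mp\Delta_\kappa)$, the two conditions together say that $\pm\Delta_\kappa\in\cK$. They also show that
\begin{equation}\label{eq:div}
(y-y_0)^2\ \text{ divides }\ \fa_n,\ \fb_n,\ \fc_n\qquad(\kappa\in\cM).
\end{equation}

Let $\Delta\in\cK$ have full degree. By the Fej\'er--Riesz theorem, $1-\Delta^2=|p(e^{\iota x})|^2$ for a real polynomial $p$ of degree $N$. The real and imaginary parts of $e^{-\iota Nx/2}p(e^{\iota x})$ are even and odd in $x$. Call $C$ the one with the parity of $\Delta$, and $A$ the other. Lemma~\ref{lem:factor} gives
\[
\Delta+A\qi+C\qk=e^{\varphi\qk}L_1\cdots L_NJ .
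\]
Conjugation by $e^{\varphi\qk}$ absorbs $\varphi$ into $\kappa_N$. No $\kappa_n$ equals $\pi$ modulo $2\pi$, since the degree is full. Reducing the angles modulo $2\pi$ gives a point of $F_\Delta$. The converse follows from \eqref{eq:top}.

Finally, let $\kappa\in F_\Delta$. By \eqref{eq:div} and the equations $\fc_0(\pm1)^2=H(\pm1)$, the polynomial $\fc_0$ lies in a finite union of affine spaces of dimension $g$. It determines $q_0$, and hence the leading coefficient of $\fa_0+\iota\fb_0$, by \eqref{eq:top}. It determines $\fa_0^2+\fb_0^2$ by \eqref{eq:H}, and hence the roots of $\fa_0+\iota\fb_0$ up to finitely many choices. So $\kappa\mapsto\fc_0$ is finite-to-one on $F_\Delta$, and $\dim F_\Delta\le g$.
\end{proof}

\begin{definition}
For $\Delta\in\cA$ put $h=H/(y-y_0)^4$. We call $\Delta$ \emph{regular} if it has full degree and $h$ has simple roots. Then $\deg h=2g+2$, and the \emph{spectral curve} $\Sigma_\Delta:\mu^2=h(y)$ is a smooth curve of genus $g$.
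\end{definition}

\begin{lemma}\label{lem:regular}
If $\ell\ge1$ or $N=7$, the regular elements form a non-empty Zariski open subset of $\cA$.
\end{lemma}

\begin{proof}
Let $\ell\ge1$. Remove the prescribed fourfold zeros from $\Delta-1$ and $\Delta+1$. The remaining zeros move in linear systems without base points in the complex $x$-plane; note that $\Delta=0$ wherever $e=0$. By Bertini's theorem they are simple for generic $\Delta$, and then $h$ has simple roots. Full degree is also generic.

For $N=7$ the only element of $\cA$ is $P_7(\sin\frac x2/\sin\frac\nu2)$, where $P_7(z)=\frac{35}{16}\int_0^z(1-t^2)^3dt$. It is regular because $P_7'$ vanishes only at $\pm1$.
\end{proof}

\begin{remark}\label{rem:nonempty}
In the oriented case, $1-\varepsilon(y-y_0)^4$ is an interior point of $\cK$ in $\cA$ for every $\nu$ and small $\varepsilon>0$. In the anti-oriented case with $\nu=\pi/2$, take
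\[
\Delta_6=\tfrac12(3\sin x-\sin^3x)\quad(N\text{ even}),\qquad P_7(\sqrt2\sin\tfrac x2)\quad(N\text{ odd}).
\]
These elements of $\cA$ satisfy $|\Delta|<1$ on $[0,\pi]\setminus\{\nu\}$ and $\Delta^{(4)}(\nu)\neq0$. Both properties persist under small changes of $\nu$ and of $\Delta\in\cA$. So $\cK$ has non-empty interior for every $N\ge7$ and all $\nu$ near $\pi/2$.
\end{remark}

\section{Commuting deformations of Kaleidocycles}\label{sec:flows}

\subsection{A hierarchy of motions}

Conjugation by $L_n$ is a rotation about $\qi$ followed by a rotation about $\qk$. In components, \eqref{eq:conj} reads
\begin{equation}\label{eq:rec}
\begin{gathered}
\hat B_n=yB_{n-1}-\sin x\,C_{n-1},\qquad C_n=\sin x\,B_{n-1}+yC_{n-1},\\
A_n+\iota B_n=e^{-\iota\kappa_n}(A_{n-1}+\iota\hat B_n),
\end{gathered}
\end{equation}
where the first equation defines $\hat B_n$. Put $G_n=B_n+\hat B_n$. Then
\begin{equation}\label{eq:G}
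\begin{gathered}
\sin x\,G_n=C_{n+1}-C_{n-1},\qquad yG_n=\hat B_{n+1}+B_{n-1},\\
A_n-A_{n-1}=q_nG_n,\qquad \hat B_n-B_n=q_n(A_n+A_{n-1}).
\end{gathered}
\end{equation}
The first of these shows that $G_n/o$ is a polynomial in $y$ of degree at most $g+1$. For a parameter $s$, define a vector field on $Q$ by
\begin{equation}
X_s:\qquad \dot\kappa_n=2G_n(s).
\end{equation}

\begin{proposition}\label{prop:lax}
The fields $X_s$, $s\in\R$, are complete, commute with each other and preserve $\Delta_\kappa$. In particular they generate motions of Kaleidocycles. Along $X_s$ we have $\dot M_n=[M_n,V_n]$, where
\begin{equation}\label{eq:V}
V_n(x)=\frac{\sin x\,\bigl(A_n(s)\qi+B_n(s)\qj\bigr)+\sin s\,C_n(s)\qk}{\cos x-\cos s}+B_n(s)\qk .
\end{equation}
\end{proposition}

\begin{proof}
We claim that $V_n-L_n^{-1}V_{n-1}L_n=G_n(s)\qk$. Conjugate the left side by $e^{\kappa_n\qk/2}$. The $\qi$- and $\qj$-components of $V_n$ then involve $A_{n-1}$ and $\hat B_n$, and the second term becomes the rotation of $V_{n-1}$ by $x$ about $\qi$. Write $\eta=\cos x-\cos s$, and evaluate all coefficients at $s$. The $\qi$-components cancel. By \eqref{eq:rec}, the $\qj$-component is
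\[
\eta^{-1}\sin x\,(\hat B_n-\cos s\,B_{n-1}+\sin s\,C_{n-1})=0,
\]
and the $\qk$-component is
\[
B_n-\cos x\,B_{n-1}+\eta^{-1}\bigl(\sin s\,C_n-\sin^2x\,B_{n-1}-\cos x\sin s\,C_{n-1}\bigr)=B_n+\hat B_n .
\]
This proves the claim, which says that $\dot L_n=L_nV_n-V_{n-1}L_n$. Since $V_{n+N}=JV_nJ^{-1}$, we get $\dot M_n=[M_n,V_n]$. So $\Delta_\kappa$ is conserved, and the flow is complete because the level sets are compact.

Next, $\partial M_n/\partial\kappa_n=M_n\qk/2$ gives $C_n=-2\,\partial\Delta/\partial\kappa_n$. By \eqref{eq:G}, $\sin s\,X_s$ is the Hamiltonian field of $\Delta(s)$ for the constant skew-symmetric operator $(v_n)\mapsto-4(v_{n+1}-v_{n-1})$ on sequences with $v_{n+N}=\sigma v_n$. We have just shown that these Hamiltonians Poisson commute. Hence their fields commute.
\end{proof}

By \eqref{eq:div}, there are vector fields $Y_0,\dots,Y_{g-1}$ along $\cM$ such that
\begin{equation}\label{eq:Y}
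X_s=\chi(s)\sum_{m=0}^{g-1}\cos^ms\;Y_m,\qquad\chi(s)=o(s)(\cos s-y_0)^2 .
\end{equation}
By interpolation, each $Y_m$ is the restriction of a constant linear combination of the $X_s$. For $v\in\R^g$ we write $Y_v=\sum v_mY_m$.

\begin{remark}\label{rem:members}
In the anti-oriented case $M_n(0)=e^{w_n\qk}\qi$, where
\begin{equation}\label{eq:w0}
w_n=\tfrac12(\kappa_{n+1}+\dots+\kappa_{n+N}),\qquad w_n=w_{n-1}-\kappa_n,\qquad w_{n+N}=-w_n .
\end{equation}
So $X_0$ is $\dot\kappa_n=2(\sin w_n+\sin w_{n-1})$. Up to a constant change of time, this is the sine-Gordon flow of \cite[\S4]{KKP}. It corresponds to $v=(1,\dots,1)$. For even $N$, the field $X_\pi$ gives their mKdV equation in the same way. For all three types, $Y_{g-1}$ is a multiple of $\beta(q_{n+1}-q_{n-1})$, which gives the mKdV flow of \cite[\S5]{IKMO}.
\end{remark}

\subsection{Invariant tori}

The next lemma shows that the flows can lose rank only when $H$ has multiple roots.

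\begin{lemma}\label{lem:rank}
Let $\kappa\in Q$, and let $r$ be the dimension of the span of the vectors $X_s(\kappa)$. There is a polynomial $R$ with $\deg R\ge g+2-r$ such that $R^2$ divides $H$.
\end{lemma}

\begin{proof}
Let $W\subset\R[y]$ be the span of the polynomials $G_n/o$. Row rank equals column rank, so $\dim W=r$. By \eqref{eq:G}, we have $\fa_n-\fa_0\in W$ and
\[
2yG_n=G_{n+1}+G_{n-1}+q_{n+1}(A_{n+1}+A_n)-q_{n-1}(A_{n-1}+A_{n-2}).
\]
Hence $W+yW\subset W+\R\fa_0$.

If $W=0$, put $R=\fa_0$. Otherwise let $W_m=\{p: p,yp,\dots,y^mp\in W\}$. This is the kernel of the map $p\mapsto y^mp$ from $W_{m-1}$ to $(W+yW)/W$, a space of dimension at most one. So $W_{r-1}$ contains some $R\ne0$, and $R,yR,\dots,y^{r-1}R$ is a basis of $W$. Since $y^rR\notin W$, we have $W+yW=W+\R\fa_0$. Thus $R$ divides $\fa_0$, and $g+2=\deg\fa_0\le\deg R+r$.

In both cases $R$ divides every $\fa_n$ and every $G_n/o$. By \eqref{eq:G} it divides $\fb_n$ and $\hat B_n/o$, and then by \eqref{eq:rec} it divides $\fc_n$. Now apply \eqref{eq:H}.
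\end{proof}

\begin{theorem}\label{thm:tori}
Let $N\ge7$ and $0<\nu<\pi$.
\begin{enumerate}
\item For every regular $\Delta\in\cK$, the set $F_\Delta$ is a non-empty finite union of disjoint $g$-dimensional tori. Each torus is an orbit of the commuting flows of $Y_0,\dots,Y_{g-1}$, and every $X_s$ is a constant vector field on it.
\item Let $\ell\ge1$. Then $\dim\cM=N-6$ if and only if $\cK$ has non-empty interior in $\cA$. In that case these tori fill $\cM$ up to a subset of smaller dimension.
\end{enumerate}
\end{theorem}

\begin{proof}
If $\Delta$ is regular, then $R^2\mid(y-y_0)^4h$ forces $\deg R\le2$. By Lemma~\ref{lem:rank}, $Y_0,\dots,Y_{g-1}$ are independent at every point of $F_\Delta$. They define an action of $\R^g$ on $F_\Delta$ whose orbits all have dimension $g$.

By Proposition~\ref{prop:fibres}, $F_\Delta$ is a semialgebraic set of dimension at most $g$. It has a finite stratification by analytic submanifolds \cite[Ch.~9]{BCR}. Consider the set of points near which $F_\Delta$ is not a $g$-dimensional analytic submanifold. This set lies in the strata of dimension less than $g$, so it contains no orbit. It is also invariant, because the flows are analytic diffeomorphisms of $Q$ preserving $F_\Delta$. Hence it is empty.

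So $F_\Delta$ is a compact $g$-manifold in which every orbit is open. There are finitely many orbits, and each is a compact quotient of $\R^g$ by a discrete subgroup. This proves (1).

For (2), all fibres over $\cK$ have dimension at most $g$, and the regular ones have dimension $g$. By Lemma~\ref{lem:regular}, the irregular elements form a set of dimension less than $\ell$. The convex set $\cK$ has dimension $\ell$ exactly when it has interior points. Since $g+\ell=N-6$, the claim follows.
\end{proof}

The $\ell$ affine coordinates on $\cA$ are thus first integrals, and together with the $g$ flows they account for all $N-6$ degrees of freedom. For anti-oriented Kaleidocycles with $N=7$ or $8$ we have $\ell=0$, and $\cM$ is a single level set.

\section{Periodic motion of Kaleidocycles}\label{sec:periodic}

In this section the Kaleidocycles are anti-oriented. By the substitution in \S\ref{sec:hol}, this also covers oriented ones with $N$ odd.

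We evaluate the holonomy at $x=\iota u$ with $u\ge0$. There $A_n$, $B_n$, $G_n$ and $\Gamma_n:=C_n/\iota$ are real, while $\Delta$ is purely imaginary. Hence $X_{\iota u}$ is a real vector field, and
\[
r(u)=\sqrt{1-\Delta(\iota u)^2}\ \ge1,\qquad A_n^2+B_n^2=r^2+\Gamma_n^2 .
\]
Define real functions $w_n(u)$, continuous in $u$ and given by \eqref{eq:w0} at $u=0$, and then $\tilde\kappa_n(u)$, by
\begin{equation}\label{eq:BT}
e^{\iota w_n}=\frac{r+\iota\Gamma_n}{A_n-\iota B_n},\qquad
\tilde\kappa_n(u)=w_{n-1}(u)-w_{n+1}(u)-\kappa_{n+1}.
\end{equation}
We have $\tilde\kappa(0)=\kappa$, and $w_{n+N}=-w_n$ by \eqref{eq:conj} and continuity.

\begin{theorem}\label{thm:periodic}
The integral
\[
Z=-\int_0^\infty\frac{X_{\iota u}}{2r(u)}\,du
\]
defines a complete real-analytic vector field on $Q$, which preserves $\Delta_\kappa$ and commutes with all $X_s$. It has the following properties.
\begin{enumerate}
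\item For every $\kappa\in\cM$, formula \eqref{eq:BT} gives a motion $\tilde\kappa(u)$, $0\le u\le\infty$, in $\cM$. It can be realised in space so that each vertex $\gamma_n$ moves to $\gamma_{n+1}$.
\item The time-one map of $Z$ is $\kappa_n\mapsto-\kappa_{n+1}$, the end point of this motion.
\item The flow of $Z$ has period $2N$, and period $N$ if $N$ is odd. It defines a circle action on $\cM$ without fixed points.
\end{enumerate}
\end{theorem}

The sign in (2) only reverses all binormals. The time-one map gives the same linkage with the hinges relabelled by one step.

\begin{proof}
By \eqref{eq:top}, $r(u)\sim\frac\beta2e^{Nu/2}$, while $G_n(\iota u)=O(e^{(N/2-1)u})$. The integral therefore converges locally uniformly, also for complex $\kappa$ near $Q$. So $Z$ is analytic. It is a finite linear combination of the $X_s$ whose coefficients are functions of $\Delta_\kappa$. The first assertion now follows from Proposition~\ref{prop:lax}.

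\emph{Step 1: $\tilde\kappa(u)$ has the same $\Delta$ as $\kappa$.} From \eqref{eq:BT},
\begin{equation}\label{eq:tan}
\tan\frac{w_n}2=\frac{B_n+\Gamma_n}{A_n+r}=\frac{r-A_n}{B_n-\Gamma_n},
\end{equation}
where at least one fraction is not $0/0$. The same formulas with $(A_{n-1},\hat B_n,\Gamma_n)$ hold for $\hat w_n=w_n+\kappa_n$. By \eqref{eq:rec}, $\hat B_n\pm\Gamma_n=e^{\pm u}(B_{n-1}\pm\Gamma_{n-1})$. Hence $\tan(\hat w_n/2)=e^u\tan(w_{n-1}/2)$. With $\tau=\tanh\frac u2$ and $\phi_n=\hat w_n-w_{n-1}$, this says
\begin{equation}\label{eq:ric}
\sin\frac{\phi_n}2=\tau\sin\frac{\hat w_n+w_{n-1}}2 .
\end{equation}
Put $D(w)=\sin\frac x2+\tau\cos\frac x2\;e^{w\qk}\qi$. We claim that
\[
e^{-x\qi/2}D(\hat w_n)=D(w_{n-1})\,e^{-\phi_n\qk/2}e^{-x\qi/2}e^{-\phi_n\qk/2}.
\]
Indeed, the coefficients of $\cos^2\frac x2$ and $\sin^2\frac x2$ agree identically. The mixed terms give $1+\tau e^{-\hat w_n\qk}=e^{-\phi_n\qk}+\tau e^{w_{n-1}\qk}$, which is \eqref{eq:ric}.

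Let $D_n=D(w_n)e^{-\phi_{n+1}\qk/2}$, and use tildes for objects attached to $\tilde\kappa(u)$. Since $\tilde\kappa_n=\kappa_n-\phi_n-\phi_{n+1}$, the claim gives $L_nD_n=D_{n-1}\tilde L_n$. Also $D_{n+N}=\qi D_n\qi^{-1}$. Therefore
\begin{equation}\label{eq:dress}
\tilde M_n=D_n^{-1}M_nD_n .
\end{equation}
So $\Delta$ is unchanged, and $\tilde\kappa(u)$ stays in a compact subset of $Q$.

\emph{Step 2: the end point.} As $u\to\infty$, \eqref{eq:top} and \eqref{eq:tan} give $\tan(w_n/2)\to0$. Hence $\tilde\kappa_n\to-\kappa_{n+1}$ modulo $2\pi$. By Step 1 this holds exactly.

To realise the motion in space, use $\gamma_n=-2\Psi_n'\Psi_n^{-1}$ at $x=\nu$, and the same formula for $\tilde\Psi_n=\Psi_nD_n/|D_n|$. This gives
\[
\tilde\gamma_n=\gamma_n+\frac{\tau}{\sin^2\frac\nu2+\tau^2\cos^2\frac\nu2}\bigl(\cos w_n\,T_n+\sin w_n\,\widetilde N_n\bigr),
\]
which runs from $\gamma_n$ to $\gamma_{n+1}$. This proves (1).

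\emph{Step 3: the velocity.} Fix $u>0$. Conjugation by $D(w_n)$ is a rotation about $e^{w_n\qk}\qi$. Take the $\qk$-component of \eqref{eq:dress} at $x=\iota u_1$, and put $\tau_1=\tanh\frac{u_1}2$. We obtain
\[
\tilde\Gamma_n(u_1)=\frac{(\tau_1^2+\tau^2)\,\Gamma_n+2\tau\tau_1\bigl(B_n\cos w_n(u)-A_n\sin w_n(u)\bigr)}{\tau_1^2-\tau^2},
\]
with $A_n,B_n,\Gamma_n$ evaluated at $u_1$. By \eqref{eq:BT}, the last bracket equals $r(u_1)\sin\theta-\Gamma_n\cos\theta$, where $\theta=w_n(u_1)-w_n(u)$. Letting $u_1\to u$ gives
\[
\tilde\Gamma_n(u)=r(u)\sinh u\;w_n'(u).
\]
By \eqref{eq:G}, $\tilde G_n(\iota u)=r\,(w_{n+1}'-w_{n-1}')=-r\,\tilde\kappa_n'(u)$. That is,
\[
\frac{d\tilde\kappa}{du}=-\frac{X_{\iota u}(\tilde\kappa)}{2r(u)} .
\]
On a level set of $\Delta$, the fields on the right lie in a fixed finite-dimensional space of commuting complete fields. So $\tilde\kappa(u)$ is the image of $\kappa$ under the time-one map of $-\int_0^uX_{\iota u_1}\,du_1/(2r(u_1))$. Letting $u\to\infty$ proves (2).

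\emph{Step 4: periodicity.} The $N$th iterate of the map in (2) is $\kappa\mapsto(-1)^{N+1}\kappa$, which gives the periods. Suppose that $\kappa\in\cM$ is a fixed point. Then an orientation-preserving rigid motion maps each $\gamma_n$ to $\gamma_{n+1}$. It fixes the centroid, so it is a rotation, and the vertices lie on a circle. Consecutive edges are then not parallel, so every $b_n$ is normal to the plane of the circle. This contradicts $0<\nu<\pi$.
\end{proof}

\section{Generic trajectories}\label{sec:generic}

We return to all three types. Call the anti-oriented types with $N=8$ and $N=10$ \emph{exceptional}.

\begin{theorem}\label{thm:dense}
Let $N\ge7$ and $v\in\R^g\setminus\{0\}$. The following holds for every $\nu\in(0,\pi)$ in the non-exceptional cases, and for almost every $\nu$ in the exceptional ones. For almost every $\Delta\in\cK$, every trajectory of $Y_v$ in $F_\Delta$ is dense in a $g$-dimensional torus.
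\end{theorem}

The measure is Lebesgue measure on $\cA$. If $\ell=0$, the statement refers to the single element of $\cK$, when there is one. By Remark~\ref{rem:members}, the theorem applies to the flows of \cite{KKP} and to the mKdV flow of \cite{IKMO}.

\begin{corollary}
For anti-oriented Kaleidocycles with $N\ge8$, the sine-Gordon motion is generically not periodic, even up to rigid motions. For $N=8$ and almost every $\nu$, each connected component of $\cM$ is a two-dimensional torus in which every sine-Gordon trajectory is dense.
\end{corollary}

We first express a resonance as a relation among periods of $\Sigma_\Delta$. We then exclude such relations by varying $\Delta$ in the complex domain.

\subsection{Periods of the tori}

For $c\in H_1(\Sigma_\Delta,\C)$ let $\Pi(c)=\bigl(\int_cy^m\,dy/\mu\bigr)_{0\le m<g}\in\C^g$.

\begin{lemma}\label{lem:abel}
Let $\Delta\in\cK$ be regular. Suppose that some trajectory of $Y_v$ in $F_\Delta$ is not dense in its torus. Then there are independent cycles $c_1,\dots,c_{g-1}\in H_1(\Sigma_\Delta,\Z)$, with pairwise intersection numbers zero, such that
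\begin{equation}\label{eq:res}
\det\bigl(\Pi(c_1),\dots,\Pi(c_{g-1}),v\bigr)=0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\fa,\fb,\fc$ be $\fa_0,\fb_0,\fc_0$ divided by $(y-y_0)^2$, and put $f=\fa+\iota\fb$. Then $\deg f=g$, and
\[
h=(1-y^2)(\fa+\iota\fb)(\fa-\iota\fb)+\fc^2 .
\]
So the roots $y_j$ of $f$ define $g$ points $(y_j,\fc(y_j))$ of $\Sigma_\Delta$. Let $\alpha(\kappa)$ be the Abel sum of these points in the Jacobian $\C^g/\Pi(H_1(\Sigma_\Delta,\Z))$. A common root of $f$ and $h$ is a simple root of $f$, because $h$ has simple roots. Hence $\alpha$ is analytic on $F_\Delta$.

Put $y_s=\cos s$, and take $s$ with $f(y_s)\neq0$. The Lax equation of Proposition~\ref{prop:lax} gives, along $X_s$,
\begin{equation}\label{eq:fdot}
\dot f\equiv2\iota\chi(s)\frac{f(y_s)\,\fc}{y-y_s}\pmod f,\qquad
\dot\fc=2\chi(s)(1-y^2)\frac{\fa(y)\fb(y_s)-\fb(y)\fa(y_s)}{y-y_s}.
\end{equation}
Suppose that $f$ vanishes at a fixed root $y_*$ of $h$ on an open subset of $F_\Delta$. Then $\fc(y_*)=0$ there, and \eqref{eq:fdot} gives $(1-y_*^2)\fb(y_*)=0$. This makes $y_*$ a multiple root of $h$, which is impossible. So $f$ and $h$ are coprime on a dense open set.

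On this set, choose near each $y_j$ the branch $\mu$ of $\sqrt h$ with $\mu(y_j)=\fc(y_j)$. Locally $\mu\equiv\fc$ modulo $f$. The argument principle and the residue theorem give, for $0\le m<g$,
\[
\dot\alpha_m=-\sum_{f=0}\operatorname{Res}\frac{y^m\dot f\,dy}{\mu f}
=-2\iota\chi(s)f(y_s)\sum_{f=0}\operatorname{Res}\frac{y^m\,dy}{(y-y_s)f}
=2\iota\chi(s)\,y_s^m .
\]
By \eqref{eq:Y} and continuity, the derivative of $\alpha$ along $Y_t$ is $2\iota t$ everywhere on $F_\Delta$, for each $t\in\R^g$. So if $t$ lies in the period lattice of a torus, then $2\iota t=\Pi(c)$ for an integer cycle $c$.

The involution $(y,\mu)\mapsto(\bar y,\bar\mu)$ conjugates periods, so it sends each such $c$ to $-c$. It also reverses the orientation of $\Sigma_\Delta$. Hence any two such cycles have intersection number zero. Finally, by Kronecker's theorem, a direction $v$ that is not dense lies in the span of $g-1$ independent vectors of the period lattice. This gives \eqref{eq:res}.
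\end{proof}

\subsection{Monodromy of the spectral curves}

Let $\mathcal B$ be the set of regular elements of the complexification of $\cA$. In the exceptional cases we also let $t_0=\tan\frac\nu2$ vary in $\C\setminus\{0,\pm\iota\}$. Then $\mathcal B$ is a smooth connected algebraic variety. Its fundamental group acts on $\mathcal H=H_1(\Sigma_\Delta,\C)$. It also permutes the $N-4$ roots of $(1-\Delta^2)/(y-y_0)^4$, which we call the \emph{movable} roots of $h$.

We first treat one case by hand.

\begin{lemma}\label{lem:eight}
For the anti-oriented type with $N=8$, the element of $\cA$ is regular for all but finitely many $t_0$. The group $\pi_1(\mathcal B)$ acts on the four movable roots as the full symmetric group.
\end{lemma}

\begin{proof}
Here $\Delta=\sin x\;\delta(y)$, where $\delta$ is the cubic Taylor polynomial of $(1-y^2)^{-1/2}$ at $y_0$. So the degree is full for all but finitely many $t_0$. Put $\tan\frac x2=t_0z$ and $\lambda=t_0^2$. Then
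\[
(1+\lambda z^2)^4(1-\Delta)=(1-z)^4\rho(z),
\]
and the movable roots correspond to the roots of the quartic $\rho$. Since $\Delta$ is odd, the even part of the right side is $(1+\lambda z^2)^4$. Solving these linear equations gives
\begin{align*}
16\rho={}&16+(29-20\lambda+6\lambda^2-4\lambda^3+5\lambda^4)z+4(5-4\lambda+6\lambda^2-4\lambda^3+5\lambda^4)z^2\\
&+(5-4\lambda+6\lambda^2-20\lambda^3+29\lambda^4)z^3+16\lambda^4z^4 .
\end{align*}
At $t_0=0$ the roots are $\infty$ and those of $5z^3+20z^2+29z+16$. This cubic is irreducible modulo $3$ and has one real root. At $t_0=1$ we have $\rho=(1+z^2)(1+z+z^2)$. In both cases the four roots are distinct, which proves the first claim.

By these two specialisations, the Galois group of $\rho$ over $\Q(t_0)$ contains a $3$-cycle and fixes no root. So it contains the alternating group. The discriminant is negative at $t_0=0$ and positive at $t_0=1$, so it is not a square in $\C(t_0)$. The Galois group over $\C(t_0)$ is therefore a normal subgroup of $S_4$ containing an odd permutation. Hence it is $S_4$.
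\end{proof}

\begin{lemma}\label{lem:mono}
If $g\ge2$, the image of $\pi_1(\mathcal B)$ is Zariski dense in $Sp(\mathcal H)$.
\end{lemma}

\begin{proof}
\emph{Step 1: a vanishing cycle.} Choose a regular element for $N-2$ hinges. One exists by Lemmas~\ref{lem:regular} and~\ref{lem:eight}. For the anti-oriented type with $N=8$, take instead $\nu=\pi/2$ and $\Delta_6$ from Remark~\ref{rem:nonempty}, for which $h=\frac14(1-y^2)(3+y^2)$.

Regard this element as a limit of points of $\mathcal B$. As a binary form of degree $2g+2$, its polynomial $h$ has a double root at $\infty$ and no other multiple root. So exactly two movable roots $y_a,y_b$ collide. In the oriented case, one is a root of $\Delta-1$ and the other of $\Delta+1$. By the Picard--Lefschetz formula, the monodromy group contains a non-zero power of the transvection $c\mapsto c+\langle c,\xi\rangle\xi$, where $\xi$ is the cycle around $y_a,y_b$. Let $\mathcal V$ be the orbit of $\xi$. Let $\mathcal G$ be the graph on the movable roots whose edges form the orbit of $\{y_a,y_b\}$.

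\emph{Step 2: $\mathcal G$ is connected.} In the anti-oriented cases, view $\Delta=e\delta(y)$ as a function on the conic $e^2=1-y^2$ or $e^2=(1-y)/2$. Each movable root then corresponds to one point of the conic at which $\Delta=1$.

Suppose that $\ell\ge2$. The values of $\Delta\in\cA$ can be prescribed at any two points $p_1,p_2$ with $e\neq0$ whose $y$-coordinates are distinct and different from $y_0$. So the triples $(\Delta,p_1,p_2)$ with $\Delta(p_1)=\Delta(p_2)=1$ form an affine bundle over an irreducible surface. This variety is irreducible. Hence the action is transitive on ordered pairs of movable roots, and $\mathcal G$ is a complete graph. In the oriented case $g\ge2$ implies $\ell\ge2$. There we prescribe $\Delta(p_1)=1$ and $\Delta(p_2)=-1$, and find that $\mathcal G$ is a complete bipartite graph.

The anti-oriented types with $N=8,9,10$ remain. For $N=8$ we use Lemma~\ref{lem:eight}. For $N=9,10$ we have $\ell=1$, and the same argument with one point shows that the action is transitive. So the components of $\mathcal G$ have a common size, which is at least $2$. For $N=9$ there are five roots, so $\mathcal G$ is connected.

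For $N=10$ there are six roots. Add $\varepsilon e\,(y-y_0)^4$, with $\varepsilon$ small, to a loop in the base for $N=8$. The two new roots lie near the large zero of $\delta$, where they solve $\delta=\pm(1-y^2)^{-1/2}$, so they are distinct. We obtain loops in $\mathcal B$ that induce all permutations of the other four roots. These four therefore lie in one component or in four different components. Both alternatives exclude components of size $2$ or $3$.

\emph{Step 3: $\mathcal V$ spans $\mathcal H$.} The group $H_1(\Sigma_\Delta,\Z/2)$ consists of the even sets of branch points modulo complementation. The intersection form is the parity of the intersection of two sets \cite[Ch.~IIIa]{Mum}. The edges of the connected graph $\mathcal G$ generate all even sets of movable roots, and there are at least $2g$ movable roots. So the span $\mathcal U$ of $\mathcal V$ has dimension at least $2g-1$.

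Deligne's theorem \cite[Thm.~4.2.6]{Del1} states that the monodromy representation of a smooth projective family over a smooth connected algebraic variety is semisimple. So $\mathcal U$ has an invariant complement $\mathcal U'$. The transvections move elements of $\mathcal U'$ by elements of $\mathcal U\cap\mathcal U'=0$, and hence $\mathcal U'=\mathcal U^\perp$. Thus $\mathcal U$ is symplectic. Its dimension is even, so $\mathcal U=\mathcal H$.

\emph{Step 4: the Lie algebra.} Identify $\mathfrak{sp}(\mathcal H)$ with $\operatorname{Sym}^2\mathcal H$. The Lie algebra $\mathfrak g$ of the Zariski closure contains $\xi^2$ for every $\xi\in\mathcal V$. Call $\xi,\xi'\in\mathcal V$ adjacent if $\langle\xi,\xi'\rangle\neq0$. This holds when their edges in $\mathcal G$ share exactly one vertex. By Step 2, any two elements of $\mathcal V$ are joined by a chain of adjacent ones. Up to a common normalisation,
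\[
[\xi^2,\xi'^2]=4\langle\xi,\xi'\rangle\,\xi\xi',\qquad
[\xi\xi',\xi''^2]=2\langle\xi',\xi''\rangle\,\xi\xi''+2\langle\xi,\xi''\rangle\,\xi'\xi'' .
\]
The first formula puts products of adjacent elements in $\mathfrak g$. The second extends this along chains to all products $\xi\xi''$. By Step 3, $\mathfrak g=\operatorname{Sym}^2\mathcal H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
Almost every element is regular, by Lemmas~\ref{lem:regular} and~\ref{lem:eight}. If $g=1$, Theorem~\ref{thm:tori} then gives the claim. Let $g\ge2$.

On a small ball in $\mathcal B$, fix independent integer cycles $c_1,\dots,c_{g-1}$ with zero intersection numbers. The determinant in \eqref{eq:res} is holomorphic on the ball. Suppose that it vanishes identically. By analytic continuation, it vanishes at the centre for all monodromy images of $(c_1,\dots,c_{g-1})$. It is polynomial in the cycles, so by Lemma~\ref{lem:mono} it vanishes on the whole $Sp(\mathcal H)$-orbit. By Witt's theorem, this orbit consists of all independent isotropic $(g-1)$-tuples. But the period vectors of the $a$-cycles of a canonical homology basis form a basis of $\C^g$. Since $v\ne0$, some $g-1$ of them give a non-zero determinant. This is a contradiction.

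So \eqref{eq:res} holds only on a null set of the real points of the ball. There are countably many tuples of cycles, and countably many balls cover $\mathcal B$. Lemma~\ref{lem:abel} completes the proof, together with Fubini's theorem in the exceptional cases.
\end{proof}

\section{Further directions}\label{sec:final}

We end with some questions that our results leave open.

Theorem~\ref{thm:periodic} does not cover oriented Kaleidocycles with $N$ even. There $\Delta(\iota u)$ is real, and $1-\Delta(\iota u)^2$ can change sign. We do not know whether their configuration space carries a similar circle action.

We have excluded folded states. The fields $X_s$ are trigonometric polynomials in the $\kappa_n/2$ and remain defined there. The estimate that gives the convergence of $Z$ fails when $\beta=0$, and the behaviour of the periodic motion near a fold remains to be described.

Theorems~\ref{thm:tori} and~\ref{thm:dense} concern regular level sets. It would be interesting to classify the singular ones, and to decide for which torsion angles the sine-Gordon motion of an anti-oriented Kaleidocycle with eight hinges is periodic.

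\end{document}
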